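\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\lcm{\operatorname{lcm}}
\def\perm{\operatorname{perm}}

\begin{document}

\title{A shorter semigroup identity for tropical $n\times n$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tropical $n$-by-$n$ matrices satisfy a non-trivial semigroup identity of length $e^{O(n\log n)}$; the previous bound was $e^{O(n^2)}$. We also show that matrices of different orders generate different semigroup varieties.
\end{abstract}

\maketitle

\section{What is proved here?}

We write $\T$ for the \textit{tropical semiring}, that is, for $\R\cup\{-\infty\}$ with the maximum as its addition $\oplus$ and the usual sum as its multiplication. (A change of signs gives the version with the minimum.) Izhakian and Margolis~\cite{IzMar} found a non-trivial identity in the multiplicative semigroup $\T^{2\times2}$, and Shitov~\cite{Shi} found one in $\T^{3\times3}$. Building on Shitov's method, Izhakian and Merlet~\cite[Theorem~3.7]{IzMer} proved that $\T^{n\times n}$ satisfies a non-trivial identity for every $n$. Their identity has length $e^{Cn^2+o(n^2)}$ with $C\leq1/2+\ln2$, and we know of no later improvement of this order of growth. The quadratic exponent is built into their induction: the step from order $k-1$ to order $k$ raises the variables to the power $\lcm(1,\ldots,k)$, and these powers alone contribute a factor $e^{n^2/2+o(n^2)}$. We bring the exponent down to $O(n\log n)$.

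\begin{thm}\label{main}
For every $n$, the semigroup $\T^{n\times n}$ satisfies a non-trivial identity in two variables whose length is at most $(8n)^{40n}$.
\end{thm}

In the language of automata, there are distinct binary words of length $L$ which cannot be separated by a max-plus automaton with fewer than $c\log L/\log\log L$ states, where $c>0$ is a constant. The bound obtained in~\cite{IzMer} is $c\sqrt{\log L}$. The gain is asymptotic: we do not optimize the constants, and the identities of~\cite{IzMer} are much shorter for small $n$.

The paper contains three results:

\noindent (1) Theorem~\ref{main}, with an explicit identity;

\noindent (2) an identity of length $2(2n+1)^2$ for upper triangular tropical matrices, for which the constructions in~\cite{IzIden, Okni} have exponential length;

\noindent (3) an identity of $\T^{n\times n}$ that fails in $\T^{(n+1)\times(n+1)}$, for every $n$, which answers a question left open by Aird~\cite{Aird}.

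\medskip

The general plan comes from~\cite{Shi} and~\cite{IzMer}: either the matrices are dominated by their diagonals, which gives an identity directly, or their long products factor through matrices of smaller order. The smaller matrices may act as non-trivial permutations, and the large exponents serve to remove these permutations. Our new ingredient is a substitution under which the number of newly permuted indexes is at most five times the loss in order. As a consequence, large exponents are needed only rarely.

Section~2 fixes the notation. In Section~3, we study long walks and introduce the substitution, and Section~4 proves the estimate just described. Section~5, which does not use the results of Sections~3 and~4, treats the dominant case and the triangular matrices. Theorem~\ref{main} is proved in Section~6. Section~7 deals with Aird's question, and Section~8 lists what remains open.

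\section{Preliminaries}

Rows and columns of our matrices are indexed by finite sets, and $X_{HK}$ is the submatrix of $X$ with rows in $H$ and columns in $K$. All matrix products and powers are tropical, while the arithmetic of numbers is the usual one. Matrices are compared entrywise, and the product is monotone in each factor. A matrix is \textit{real} if all its entries are finite. A square matrix is \textit{monomial} if it has exactly one finite entry in each row and each column. Such a matrix is invertible, and its \textit{permutation} sends $x$ to the column of the finite entry of row $x$.

For a word $w\in\{a,b\}^+$, we denote its length by $|w|$ and its value at $a=X$, $b=Y$ by $w(X,Y)$. An identity $u=v$ is \textit{non-trivial} if $u$ and $v$ are different words, and its \textit{length} is $\max\{|u|,|v|\}$. The tropical operations are continuous, so an identity that holds for real $n\times n$ matrices holds in $\T^{n\times n}$.

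We identify a square matrix $X$ with the digraph that has an arc $(x,y)$ of weight $X_{xy}$ whenever this entry is finite. Then $[X^t]_{xy}$ is the largest weight of a walk of length $t$ from $x$ to $y$. The length of a walk $\gamma$ is denoted by $|\gamma|$, and its \textit{mean} is its weight divided by $|\gamma|$. A \textit{cycle} is a closed walk without repeated vertices; loops are cycles. The arcs of any closed walk can be partitioned into cycles.

\section{Some properties of long walks}

A \textit{greedy family} of a weighted digraph is obtained by selecting a cycle of the largest mean, deleting its vertices, and repeating this until no cycle is left. The following lemma is a form of the Nachtigall expansion~\cite{Nach}; see also~\cite{MNS, IzMer}.

\begin{lem}\label{greedy}
Fix a greedy family of a digraph with at most $N$ vertices. For every walk of length at least $2N^2$, there is a walk with the same ends, the same length and at least the same weight in which all arcs, except possibly the first $N^2$ and the last $N^2$, belong to one member of the family.
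\end{lem}

\begin{proof}
The walk contains a cycle, so it meets a member of the family. Let $c$ be the earliest selected member that it meets. Then no closed walk on the vertices of our walk has a larger mean than $c$. Split the walk at a vertex of $c$, writing it as $\gamma_1c^s\gamma_2$ with $s=0$. If $|\gamma_i|\geq N|c|$, then $\gamma_i$ is at the same vertex at two of the times $0,|c|,\ldots,N|c|$. We delete the closed subwalk between these times and increase $s$ so as to restore the length. The weight does not decrease, and repeating this we arrive at $|\gamma_1|,|\gamma_2|<N|c|\leq N^2$.
\end{proof}

Let $X$ be a real square matrix with index set $I$, and let $\pi$ be a permutation of a non-empty set $H\subseteq I$. Denote by $S$ the monomial matrix on $H$ whose finite entries are $S_{x,\pi x}=X_{x,\pi x}$. We call $\pi$ a \textit{frame} of $X$ if
\begin{equation}\label{frame}
X^{t+2}=X_{IH}\,S^t\,X_{HI}\quad\text{for all }t\geq0.
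\end{equation}
The inequality $\geq$ is automatic here. So the condition says that every entry of $X^{t+2}$ is attained by a walk that enters $H$ with its first arc and then follows $\pi$ until its last arc. For $x\in H$, we write $\xi_x$ for the mean of the cycle of $\pi$ through $x$.

\begin{cor}\label{idframe}
Let $Z$ be a real matrix of order at most $n$, and let $e\geq n^2$ be a multiple of $\lcm(1,\ldots,n)$. Then $Z^e$ has a frame which is an identity permutation.
\end{cor}

\begin{proof}
Let $H$ be the set of vertices covered by a greedy family of $Z$. By Lemma~\ref{greedy}, every entry of $Z^{e(t+2)}$ is attained by a walk which is at the same vertex of $H$ at the times $e,2e,\ldots,(t+1)e$.
\end{proof}

Now let $Y$ be another real matrix on $I$, let $\pi$ be a frame of $X$, and let $e$ be a positive integer. We set
$$m=2e,\qquad P=S^{m-1}X_{HI},\qquad Q=X_{IH}S^{m-1},\qquad Z=PY^{2m}Q.$$
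The real matrices $X'=Z^e$ and $Y'=S^eZ^eS^{-e}$, which are indexed by $H$, form the \textit{derived pair} of $(X,Y)$ with exponent $e$. On the level of words, we define
$$\Phi_e(w)=a^{2e}\;w\!\left((a^{2e}b^{4e}a^{2e})^e,\ (a^{3e}b^{4e}a^{e})^e\right)\,a^{2e}.$$
The next statement is a variant of the factorization trick in~\cite[Lemma~7]{Shi}.

\begin{lem}\label{derived}
For every word $w$, the value of $\Phi_e(w)$ at $(X,Y)$ is $Q\,w(X',Y')\,P$.
\end{lem}

\begin{proof}
Apart from the outer factors $a^m$, the word $\Phi_e(w)$ is a product of blocks $a^mb^{2m}a^m$ and $a^{m+e}b^{2m}a^{m-e}$. So its maximal runs of $a$ have lengths $2m+i$ with $i\in\{0,e,-e\}$, and~\eqref{frame} gives $X^{2m+i}=QS^iP$. After this replacement, a block of the first kind contributes $Z$ and a block of the second kind contributes $S^eZS^{-e}$. One factor $Q$ is left at the beginning and one factor $P$ at the end.
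\end{proof}

We close the section with an estimate for the cost of exchanging the ends of two walks.

\begin{lem}\label{exchange}
Let $x,y\in H$ and $z\in I$. Let $\delta$ be the product of the lengths of the cycles of $\pi$ through $x$ and through $y$, and assume $\delta<m$. Then
\begin{align*}
[X^m]_{yz}+P_{x,\pi^mx}&\geq P_{y,\pi^mx}+P_{xz}-\delta(\xi_y-\xi_x),\\
[X^m]_{zy}+Q_{\pi^{-m}x,x}&\geq Q_{\pi^{-m}x,y}+Q_{zx}-\delta(\xi_y-\xi_x).
\end{align*}
\end{lem}

\begin{proof}
The entry $P_{y,\pi^mx}$ is the weight of the walk that starts at $y$, follows $\pi$ for $m-1$ steps, and then goes to $\pi^mx$. Its first $\delta$ arcs form a closed walk of weight $\delta\xi_y$, and we delete them. We append $\delta-1$ steps along $\pi$, which lead to $x'=\pi^{m-1}x$, and then the arc $(x',z)$. The result is a walk of length $m$ from $y$ to $z$ with weight
$$(P_{y,\pi^mx}-\delta\xi_y)+(\delta\xi_x-X_{x',\pi^mx})+X_{x'z}.$$
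Since $X_{x'z}-X_{x',\pi^mx}=P_{xz}-P_{x,\pi^mx}$, the first inequality follows. The second one is the first applied to the transpose of $X$ and its frame $\pi^{-1}$.
\end{proof}

\section{Derived pairs of conjugate matrices}

We say that square matrices $X,Y$ form a \textit{loop-dominant pair} if they have the same diagonal and the mean of every cycle of $X\oplus Y$ is at most the largest diagonal entry at a vertex of this cycle. This condition is weaker than the diagonal dominance used in~\cite{Shi}.

A \textit{configuration} is a triple $(X,D,\pi)$ in which $X$ is a real square matrix, $D$ is a monomial matrix with the same index set $I$, and $\pi$ is a frame of $X$ defined on $H\subseteq I$. Its \textit{order} is $|I|$, and its \textit{pair} is $(X,Y)$ with $Y=DXD^{-1}$. Its \textit{defect} is the number of indexes in $I$ that are moved by $\pi$ or by the permutation of $D$. The following theorem is the core of the paper.

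\begin{thm}\label{key}
Consider a configuration $(X,D,\pi)$ of order $r\leq n$ and defect $d$. Let $(X,Y)$ be its pair, and let $(X',Y')$ be the derived pair with an exponent $e\geq7n^2$. Then there is a permutation $\tau$ of a non-empty set $H'\subseteq H$ such that, with $k=r-|H'|$,

\noindent (i) $\tau^e$ is a frame of $X'$;

\noindent (ii) at most $d+5k$ elements of $H$ are moved by $\pi$ or by $\tau$;

\noindent (iii) if $d=k=0$, then $(X,Y)$ is loop-dominant.
\end{thm}

\begin{proof}
\textit{Step~1.} Take disjoint \textit{layers} $L_0,L_1,L_2,L_3$ which are copies of $H,I,H,I$, respectively. Draw an arc from every vertex of $L_i$ to every vertex of $L_{i+1}$, with subscripts taken modulo $4$. We use two weight functions on this digraph. On the arcs leaving $L_0,L_1,L_2,L_3$, they are given by the matrices
\begin{align*}
\omega&:\quad P,\quad DQ,\quad P,\quad D^{-1}Q,\\
\hat\omega&:\quad [X^m]_{HI},\quad D[X^m]_{IH},\quad [X^m]_{HI},\quad D^{-1}[X^m]_{IH}.
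\end{align*}
We have $\omega\leq\hat\omega$ and $QP=X^{2m}=[X^m]_{IH}[X^m]_{HI}$. So the largest weight of a walk of length two between given vertices of the odd layers is the same for $\omega$ and $\hat\omega$. The $\omega$-heaviest walks of length four from $L_0$ to $L_0$ give the matrix $PDX^{2m}D^{-1}Q=Z$.

Call $x\in H$ \textit{still} if it is fixed by $\pi$ and by the permutation of $D$. The four copies of a still index $x$ form its \textit{vertical cycle}, which has $\omega$-weight $4m\xi_x$.

We construct a greedy family for $\omega$, selecting a vertical cycle whenever one is among the cycles of the largest mean. A member $c$ of the family is \textit{stable} if no closed walk of length at most $4n$ that meets $c$ has $\hat\omega$-mean greater than the $\omega$-mean of $c$. The vertices of stable cycles are called \textit{occupied}, and their set is denoted by $\Omega$. For $v\in\Omega$, we let $m\rho(v)$ be the $\omega$-mean of the stable cycle through $v$. Thus
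\begin{equation}\label{stable}
\hat\omega(\gamma)\leq m\,|\gamma|\,\rho(v)
\end{equation}
for every closed walk $\gamma$ with $|\gamma|\leq4n$ and every occupied vertex $v$ of $\gamma$. In particular, this applies to all cycles $\gamma$.

Let $H'$ be the set of occupied vertices of $L_0$, and let $\tau$ move each of them four steps along its stable cycle. Every layer has $|H'|$ occupied vertices, so it has at most $k$ unoccupied ones.

\textit{Step~2.} Let us prove (i). An entry of $(X')^{t+2}=Z^{e(t+2)}$ is the weight of an $\omega$-heaviest walk of length $4e(t+2)$ between two given vertices of $L_0$. By Lemma~\ref{greedy} with $N=4n$, we can assume that this walk runs along one member $c$ of the family, except for its first and last $16n^2$ arcs. This middle part has at least $8e-32n^2\geq(4n+1)|c|$ arcs.

Suppose that $c$ is not stable, and let $\gamma$ be a closed walk witnessing this at a vertex $v$ of $c$. The middle part contains $|\gamma|$ consecutive rounds of $c$ starting from $v$, and we replace them by $|c|$ rounds of $\gamma$. The length is unchanged, and the total weight increases if the new arcs are counted with $\hat\omega$. By Step~1, we can change the inner vertices lying in the even layers so that the $\omega$-weight is at least this large. This contradicts the choice of the walk.

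So $c$ is stable, and in particular $H'$ is not empty. Since $4e\geq16n^2$, the positions of the walk at the times $4e,8e,\ldots,4e(t+1)$ belong to $H'$, and each is obtained from the previous one by $\tau^e$. This proves (i).

\textit{Step~3.} Fix two consecutive layers. One of them, say $L$, is a copy of $H$, and the other one, say $L^*$, is a copy of $I$. We write $(x,z)$ for the arc between $x\in L$ and $z\in L^*$, whatever its direction. If these arcs leave $L$, we put $x^\circ=\pi^mx$. If they enter $L$, their weights involve a factor $D^{\pm1}$, and we let $x^\circ$ be the row in which this factor has the finite entry of column $\pi^{-m}x$. The map $x\mapsto x^\circ$ from $L$ to $L^*$ is injective, and it sends a still index to its own copy. For $x,y\in L$ and $z\in L^*$, Lemma~\ref{exchange} gives
\begin{equation}\label{switch}
\hat\omega(y,z)+\omega(x,x^\circ)\geq\omega(y,x^\circ)+\omega(x,z)-\delta(\xi_y-\xi_x)
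\end{equation}
for some $\delta$ with $1\leq\delta\leq n^2$; the entries of $D^{\pm1}$ contribute equally to both sides.

The arcs of the stable cycles match the occupied vertices of $L$ with those of $L^*$. If both $x\in L$ and $x^\circ$ are occupied, we denote by $p(x)$ the vertex of $L$ matched with $x^\circ$. Suppose that $y=p(x)$ differs from $x$, and let $z$ be matched with $x$. The \textit{switch at $x$} replaces the arcs $(y,x^\circ)$, $(x,z)$ by $(x,x^\circ)$, $(y,z)$. We count the arc $(y,z)$ with $\hat\omega$ and all other arcs with $\omega$. By~\eqref{switch}, the switch loses at most $\delta(\xi_y-\xi_x)$ of the total weight. We claim that
\begin{equation}\label{surplus}
\rho(x)-\xi_x\geq\rho(y)-\xi_y\quad\text{for }y=p(x).
\end{equation}

This is trivial if $y=x$. If $x\neq y$ lie on the same stable cycle, the switch splits it into two cycles. By~\eqref{stable}, the total weight does not increase, so $\xi_y\geq\xi_x$, while $\rho(x)=\rho(y)$. If $x$ and $y$ lie on different stable cycles $c_x$ and $c_y$, the switch merges them into one cycle of weight at least $m|c_x|\rho(x)+m|c_y|\rho(y)-\delta(\xi_y-\xi_x)$. Applying~\eqref{stable} to this cycle at $x$ and at $y$, we get
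$$\delta(\xi_y-\xi_x)\geq m|c_y|\,(\rho(y)-\rho(x)),\qquad\delta(\xi_y-\xi_x)\geq m|c_x|\,(\rho(x)-\rho(y)).$$
Since $m\geq\delta$, we have $\xi_y-\xi_x\geq|\rho(y)-\rho(x)|$, and~\eqref{surplus} follows.

\textit{Step~4.} Call an occupied vertex $x\in L$ \textit{hot} if $\xi_x>\rho(x)$. Call it \textit{exceptional} for the pair of layers $L,L^*$ if it is not hot and $p(x)$ is either undefined or hot. By~\eqref{surplus}, if $x$ is hot, then $p(x)$ is also either undefined or hot. The map $p$ is injective, and it is undefined on at most $k$ occupied vertices of $L$. Therefore the number of vertices that are hot or exceptional exceeds the number of hot vertices by at most $k$. In other words, at most $k$ vertices are exceptional.

If $x$ is still, then~\eqref{stable} applied to its vertical cycle shows that $\rho(v)\geq\xi_x$ for every occupied copy $v$ of $x$. So these copies are never hot. We say that a still index $x\in H'$ is \textit{good} if its copy in $L_2$ is occupied and no copy of $x$ is exceptional for any of the four pairs of consecutive layers. At most $k+4k$ still elements of $H'$ fail to be good.

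\textit{Step~5.} Let $x$ be good. Then $p(x)$ is defined and not hot for each of the four pairs of layers, and all four copies $v_0,\ldots,v_3$ of $x$ are occupied. Put $\rho^*=\max_i\rho(v_i)$, so that $\rho^*\geq\xi_x$. We perform the switch at $x$ in every pair of layers in which $y=p(x)$ differs from $x$. The vertex $y$ is not hot and lies on the same stable cycle as the copy $x^\circ$ of $x$, so $\xi_y\leq\rho(y)\leq\rho^*$. Hence the switches together lose at most $4n^2(\rho^*-\xi_x)$.

Before the switches, the total weight of the stable cycles is $m\sum_{v\in\Omega}\rho(v)$. After them, we again have disjoint cycles that cover $\Omega$. One of these is the vertical cycle of $x$, of weight $4m\xi_x$, and any other cycle $\gamma$ has weight at most $m\sum_{v\in\gamma}\rho(v)$ by~\eqref{stable}. So the loss is at least
$$m\sum_{i=0}^3(\rho(v_i)-\xi_x)\geq m(\rho^*-\xi_x).$$
Since $m>4n^2$, we conclude that $\rho^*=\xi_x$, that is, $\rho(v_i)=\xi_x$ for all $i$.

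Among the stable cycles through $v_0,\ldots,v_3$, let $c$ be the one selected first. At that moment, no $v_i$ had been deleted, so the vertical cycle of $x$ was available, and it has the same mean as $c$. By our rule of selection, $c$ is vertical. It contains a copy of $x$, so it is the vertical cycle of $x$, and $\tau x=x$. Thus an element of $H$ moved by $\pi$ or $\tau$ is either not still, or it is a still element of $H'$ which is not good. This proves (ii).

\textit{Step~6.} Assume $d=k=0$. Then $H'=H=I$, the matrix $D$ is diagonal, and all indexes are good. So every copy $v$ of an index $x$ satisfies $\rho(v)=\xi_x=X_{xx}=Y_{xx}$. The $\hat\omega$-heaviest walks of length four from $L_0$ to $L_0$ give the matrix $W=X^mY^{2m}X^m$. Let $c$ be a cycle of $X\oplus Y$ with mean $\mu$, and let $x$ be a vertex of $c$ with the smallest $\xi_x$. Any arc $(i,j)$ of $c$ can be taken in a suitable factor of $W$, with loops at $i$ before it and loops at $j$ after it. Hence $W_{ij}\geq[X\oplus Y]_{ij}+(4m-1)\xi_x$. We obtain a closed walk of length $4|c|\leq4n$ through a copy of $x$ whose $\hat\omega$-weight is at least $|c|\mu+|c|(4m-1)\xi_x$. Now~\eqref{stable} gives $\mu\leq\xi_x$, which proves (iii).
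\end{proof}

\begin{cor}\label{step}
In the notation of Theorem~\ref{key}, the triple $(X',S^e,\tau^e)$ is a configuration of order $|H|$ with the pair $(X',Y')$. Its defect is at most $d+5k$, and it is zero if $e$ is divisible by all positive integers not exceeding $d+5k$.
\end{cor}

\begin{proof}
The permutation of $S^e$ is $\pi^e$. By (ii), every non-trivial cycle of $\pi$ or $\tau$ lies in one fixed set of at most $d+5k$ elements.
\end{proof}

\section{Identities for loop-dominant pairs}

Earlier identities for triangular and diagonally dominant matrices~\cite{IzIden, Shi} use a word that contains all words of length about $n$ as subwords. We avoid such words by proving an inequality first and then using it twice. Trading whole periods of a walk for loops at its best vertex is a known device; see, for instance,~\cite{Aird2}.

\begin{lem}\label{ineq}
Let $X,Y$ be a loop-dominant pair of order at most $n$. Let $E$ and $F$ be the values at $(X,Y)$ of two words of the same length $l$. Then $E^nFE^n\geq E^{2n+1}$.
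\end{lem}

\begin{proof}
A finite entry of $E^{2n+1}$ is the weight of a walk of length $(2n+1)l$ whose arcs are taken from $X$ or $Y$ according to a pattern of period $l$. Let $h$ be a vertex of this walk with the largest diagonal entry $X_{hh}=Y_{hh}$. By loop dominance, every closed subwalk has mean at most $X_{hh}$. Write the walk as $\gamma_1\lambda^s\gamma_2$, where $\lambda$ is the loop at $h$ and $s=0$.

If $|\gamma_i|\geq nl$, then $\gamma_i$ is at the same vertex at two of the times $0,l,\ldots,nl$. We delete the closed subwalk between these times and increase $s$ by its length. The remaining arcs are shifted by multiples of $l$, so they are still taken from the same matrices, and the weight does not decrease. Repeating this, we get $|\gamma_1|,|\gamma_2|<nl$. Now the walk consists of loops at $h$ throughout the middle factor $E$, so it keeps its weight when this factor is replaced by $F$.
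\end{proof}

We define two different words of length $(2n+1)^2$ by
$$\U_*=(a^nba^n)^n\,a^{2n+1}\,(a^nba^n)^n,\qquad\V_*=(a^nba^n)^{2n+1}.$$

\begin{thm}\label{dominant}
Under the assumptions of Lemma~\ref{ineq}, we have $\U_*(E,F)=\V_*(E,F)$.
\end{thm}

\begin{proof}
Put $G=E^nFE^n$ and $M=E^{2n+1}$. Lemma~\ref{ineq} gives $M\leq G$, and therefore $G^nMG^n\leq G^{2n+1}$. The matrices $G$ and $M$ are also values of words of the same length, so the same lemma gives $G^nMG^n\geq G^{2n+1}$.
\end{proof}

\begin{cor}\label{triangular}
The upper triangular matrices in $\T^{n\times n}$ satisfy the identity $\U_*(ab,ba)=\V_*(ab,ba)$, which has length $2(2n+1)^2$. The plactic monoid of rank $n$ satisfies a non-trivial identity of length $O(n^4)$.
\end{cor}

\begin{proof}
If $A,B$ are upper triangular, then $AB$ and $BA$ have the same diagonal, and all cycles of $AB\oplus BA$ are loops. So Theorem~\ref{dominant} applies. By a theorem of Johnson and Kambites~\cite{JK}, the plactic monoid of rank $n$ satisfies all identities of the upper triangular tropical matrices of order $\lfloor n^2/4\rfloor+1$.
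\end{proof}

For comparison, the identities for plactic monoids in~\cite{Aird2} have length of order $n^22^n$.

\section{The main result}

For $j\geq1$, let $q_j$ be the largest power of two dividing $j$. We set
$$e_0=7n^2\lcm(1,\ldots,n),\qquad e_j=n^2\lcm(1,\ldots,10q_j),$$
and we note that all these numbers are at least $7n^2$. The following statement contains Theorem~\ref{main}.

\begin{thm}
Let $\U$ and $\V$ be the images of $\U_*$ and $\V_*$ under the map $\Phi_{e_0}\circ\Phi_{e_1}\circ\cdots\circ\Phi_{e_{2n-2}}$. Then $\U(a^{e_0},b)=\V(a^{e_0},b)$ is a non-trivial identity of $\T^{n\times n}$, and its length is at most $(8n)^{40n}$.
\end{thm}

\begin{proof}
\textit{Step~1.} Let $A,B$ be real $n\times n$ matrices. By Corollary~\ref{idframe}, the matrix $A^{e_0}$ has a frame which is an identity permutation. So the derived pair of $(A^{e_0},B)$ with exponent $e_0$ has the form $(Z^{e_0},S^{e_0}Z^{e_0}S^{-e_0})$ with a diagonal $S$. Applying Corollary~\ref{idframe} to $Z$, we see that this is the pair of a configuration $C_0$ of defect zero. For $j\geq1$, we obtain $C_j$ from $C_{j-1}$ by Corollary~\ref{step} with the exponent $e_j$.

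Let $r_j$ and $d_j$ be the order and the defect of $C_j$. The frame of $C_j$ is defined on a set of size $r_{j+1}$. So the number $k$ that appears in the passage from $C_{j-1}$ to $C_j$ is $k_j=r_{j-1}-r_{j+1}\geq0$. By Corollary~\ref{step},
\begin{equation}\label{defect}
d_j\leq d_{j-1}+5k_j,\qquad\text{and}\qquad d_j=0\ \text{ if }\ d_{j-1}+5k_j\leq10q_j.
\end{equation}
The sums $s_j=k_1+\ldots+k_j$, with $s_0=0$, satisfy $s_j=r_0+r_1-r_j-r_{j+1}\leq2n-2$.

\textit{Step~2.} Let $j\geq0$ be the least integer with $s_{j+1}\leq j$. Then $j\leq2n-2$, and $s_i\geq i$ for all $i\leq j$. It follows that $s_j=j$ and $k_{j+1}=0$. We claim that $d_j=0$.

Otherwise, take the largest $i<j$ with $d_i=0$, and let $q$ be the power of two with $q\leq j-i<2q$. Some integer $t$ with $i<t\leq j$ is divisible by $q$. The first part of~\eqref{defect} gives
$$d_{t-1}+5k_t\leq5(s_t-s_i)\leq5(j-i)<10q\leq10q_t.$$
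So $d_t=0$ by the second part, which is a contradiction. Thus $d_j=k_{j+1}=0$, and the pair of $C_j$ is loop-dominant by Theorem~\ref{key}(iii).

\textit{Step~3.} Each $\Phi_e$ substitutes two words of the same length for the letters and adds a fixed prefix and suffix. So the map $\Phi_{e_{j+1}}\circ\cdots\circ\Phi_{e_{2n-2}}$, which is the identity map if $j=2n-2$, is of the same kind. By Theorem~\ref{dominant}, the images of $\U_*$ and $\V_*$ under this map have equal values at the pair of $C_j$. Using Lemma~\ref{derived} with the exponents $e_j,\ldots,e_0$ in turn, we get $\U(A^{e_0},B)=\V(A^{e_0},B)$.

The two words substituted by $\Phi_e$ are different and have the same length, so $\Phi_e$ is injective. The substitution $a\mapsto a^{e_0}$, $b\mapsto b$ is injective as well, so the identity is non-trivial.

\textit{Step~4.} It remains to bound the length. We have $|\Phi_e(w)|=8e^2|w|+4e\leq9e^2|w|$ for our exponents. Hanson's inequality $\lcm(1,\ldots,t)\leq3^t$, see~\cite{Han}, gives $e_0\leq7n^23^n$ and $e_j\leq n^22^{16q_j}$ for $j\geq1$. Also,
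$$\sum_{j=1}^{2n}q_j=2n+\sum_{i\geq1}2^{i-1}\left\lfloor\frac{2n}{2^i}\right\rfloor\leq2n+n\log_2(2n).$$
Therefore $\prod_{j=1}^{2n-2}9e_j^2\leq(9n^4)^{2n-2}\,2^{96n}n^{32n}$. The remaining factor in the length is at most $9e_0^3(2n+1)^2\leq343\cdot27^n(9n^4)^2$. The product of these bounds is $343\,(2187\cdot2^{96})^n\,n^{40n}<(8n)^{40n}$.
\end{proof}

\section{A comment on a question of Aird}

Aird~\cite{Aird} proved that $\T^{n\times n}$ and $\T^{(n+1)\times(n+1)}$ generate different varieties if $n=3$ or if $n+1$ is prime, and the other cases were left open there. We settle them with the help of Theorem~\ref{dominant} and two known facts.

Let $A$ be a real matrix of order $r$. Its \textit{permanent} $\perm(A)$ is the maximum of $\sum_iA_{i,\sigma(i)}$ over all permutations $\sigma$. We call $A$ \textit{nonsingular} if this maximum is attained by a unique permutation $\sigma_A$. Permutations are composed from left to right.

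\smallskip

\noindent (F1) If $AB$ is nonsingular, then so are $A$ and $B$, and we have $\sigma_{AB}=\sigma_A\sigma_B$ and $\perm(AB)=\perm(A)+\perm(B)$. See~\cite[Proposition~3.4]{Mer}, \cite[Theorem~2]{Shi} and~\cite{IzMer}.

\noindent (F2) If $A$ is singular and $t\geq(r-1)^2+1$, then $A^t=PQ$ with $P\in\T^{r\times(r-1)}$ and $Q\in\T^{(r-1)\times r}$. This is a case of the theorem of~\cite{IzMer} that the factor rank of such a power $A^t$ does not exceed the tropical rank of $A$.

\begin{thm}
For every $n$, some identity of $\T^{n\times n}$ fails in $\T^{(n+1)\times(n+1)}$. If $n\geq4$, it can be chosen to fail in the alternating group of degree $n+1$.
\end{thm}

\begin{proof}
The cases $n\leq3$ are in~\cite{Aird}. So we assume $n\geq4$ and denote the alternating group by $\Gamma$. It is simple and non-abelian, and permutation matrices embed it into $\T^{(n+1)\times(n+1)}$.

\textit{Step~1.} Some law of the symmetric group $S_n$ fails in $\Gamma$. Indeed, otherwise $\Gamma$ would be a quotient of a finitely generated free group of the variety of $S_n$. Such a free group is a subgroup of a finite direct power of $S_n$, so its composition factors have order at most $n!<|\Gamma|$. Replacing every inverse $z^{-1}$ by $z^{(n+1)!-1}$, we get a semigroup word $f$ that is identically $1$ in $S_n$ but not in $\Gamma$. Its values in $\Gamma$ generate a non-trivial normal subgroup, which is $\Gamma$ itself, so two of these values do not commute.

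Let $g$ be a copy of $f$ in new variables. We put $s=\U_*(fg,gf)$ and $s'=\V_*(fg,gf)$, and we let $W$ be the product of all words of length $n$ in $fg$ and $gf$, taken in any order.

\textit{Step~2.} Substitute real matrices of order $r\leq n$ for the variables, and suppose that $W$ is nonsingular. We claim that $s=s'$. By (F1), all subwords of $W$ are nonsingular, and $\sigma_f=\sigma_g=id$. Let $K=K_1\cdots K_t$ be a subword of $W$ with all $K_j\in\{f,g\}$. We have $K_{ii}\geq\sum_j[K_j]_{ii}$ for every $i$. By (F1), both sides have the same sum over $i$, namely $\perm(K)$, so all these inequalities are equalities.

In particular, $fg$ and $gf$ have the same diagonal. A cycle $c$ of $fg\oplus gf$ through $i$ has $|c|\leq n$, so its weight is at most $K_{ii}=|c|\,[fg]_{ii}$ for a suitable product $K$ of $|c|$ factors $fg$ and $gf$ that occurs in $W$. Hence the pair $(fg,gf)$ is loop-dominant, and $s=s'$ by Theorem~\ref{dominant}.

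\textit{Step~3.} We show by induction on $r\leq n$ that $\T^{r\times r}$ has an identity in two variables that fails in $\Gamma$. For $r=1$, we take $ab=ba$. Let $u=v$ be such an identity for order $r-1$, and let $u(h_1,h_2)\neq v(h_1,h_2)$ with $h_1,h_2\in\Gamma$. We have $|u|=|v|$ because the identity holds for scalars.

Fix values in $\Gamma$ for the variables of $f$ and $g$ so that $fg\neq gf$. Then $\theta=s's^{-1}\neq1$ by cancellation. Since $\Gamma$ is finite and simple, we can write $h_2h_1^{-1}=\prod_{i=1}^tc_i\theta c_i^{-1}$ with $t\geq1$ and $c_i\in\Gamma$. We take new variables $z_0,\ldots,z_t$ and define
$$T=W^{n^2},\qquad\alpha=Tz_0\,s\,z_1\,s\cdots s\,z_t,\qquad\beta=Tz_0\,s'z_1\,s'\cdots s'z_t.$$
Consider the identity $u(\alpha,\beta)\,T=v(\alpha,\beta)\,T$.

It holds for real matrices of order $r$. Indeed, if $W$ is nonsingular, then $\alpha=\beta$ by Step~2. If $W$ is singular, then $T=PQ$ as in (F2), and we write $\alpha=T\alpha'$, $\beta=T\beta'$. As in~\cite[Lemma~7]{Shi}, the two sides are $P\,u(Q\alpha'P,Q\beta'P)\,Q$ and $P\,v(Q\alpha'P,Q\beta'P)\,Q$, and they are equal by induction.

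It fails in $\Gamma$. Indeed, choose $z_0,\ldots,z_{t-1}$ so that the part of $\alpha$ preceding the $i$th displayed factor $s$ equals $c_i$, and choose $z_t$ so that $\alpha=h_1$. Then $\beta=\left(\prod_{i=1}^tc_i\theta c_i^{-1}\right)\alpha=h_2$. Finally, $\Gamma$ is generated by two elements as a semigroup. Replacing each variable by a word in $a,b$ that expresses its chosen value, we get an identity in two variables.
\end{proof}

\section{Further work}

We do not know whether Theorem~\ref{main} gives the right order of growth. Boolean matrices satisfy an identity of length $e^{n+o(n)}$, see~\cite{IzMer}, and it is natural to ask if $e^{O(n)}$ is possible over $\T$ too. Our construction loses a logarithmic factor in the exponent in two places: every step multiplies the length by a polynomial in $n$, and each of the roughly $\log_2n$ values of $q_j$ contributes a factor $e^{\Theta(n)}$. The lower bounds that we know are only polynomial. They come from the separation of words by deterministic automata, see for example~\cite{Chase}, and a superpolynomial lower bound would be of much interest.

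\end{document}
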